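# Universal optical control and optimal certification of entangled states in H₂

Claude

*Autonomous unpublished manuscript*

## Abstract

In dissociative ionization of H₂ with XUV and IR pulses, the delay steers the phase of an electron–ion state whose entanglement has been inferred from an assumed total parity. We show theoretically that a delayed replica of the XUV pulse measures the missing coherence, for any XUV waveform and for mixed states. Together with the coincidence rates, this coherence fixes the exact minimum of every entanglement measure. Under the same assumptions, no momentum measurement can certify more. In a model containing all orders of the IR field, we also show that a shaped harmonic comb prepares every pure state of the two parity qubits with fidelity arbitrarily close to one.

## Main

Photoionization leaves an electron and an ion in a joint quantum state, and attosecond pulses can act on this state while it forms. In dissociating H₂, the photoelectron and the electron left in the ion each carry a parity. A superposition of two parity combinations appears as a correlation between the directions of the photoelectron and the proton [1,2]. Shobeiry et al. [3] produced such a superposition, $\alpha|+,-\rangle+\beta|-,+\rangle$, with odd XUV harmonics and a weak IR field. They found that the correlation oscillates with the delay, with a period of 1.7 fs, and identified this as control of the phase of $\beta/\alpha$.

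Two limitations remain. The first concerns the evidence. Momenta are detected in one product basis, so a classical mixture can reproduce any set of coincidence rates. Hell et al. [4], who observed the correlation in strong-field ionization of D₂, showed that it implies entanglement *provided that the total parity is definite*. Other experiments infer entanglement from the reduced coherence of one partner [5–7], and the Bell test proposed for argon [8] needs spin-resolved detection.

The second limitation concerns the control. The delay moves the state along a one-parameter family. Even for $|\alpha|=|\beta|$ the correlation stays below one, because the photoelectron is not fully localized in either hemisphere [4]. The degree of entanglement has been tuned in other settings [5,9,10], but we know of no scheme that reaches an arbitrary state of the two parities.

Here we address both limitations. The work is analytical and reports no new data.

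We consider the channel $\mathrm{H^++H}(1s)+e^-$ in the center-of-mass frame and use atomic units. An event is $y=(\mathbf k,\mathbf K)$, where $\mathbf k$ is the photoelectron momentum and $\mathbf K$ the momentum of the proton relative to the atom. The absorbed energy is $\Delta=I_d+k^2/2+K^2/2\mu$, with dissociation limit $I_d$ and reduced mass $\mu$. The two parties are the photoelectron and the ion (H⁺ + H). Both fields are polarized along $z$.

Let $\lambda$ label everything that changes between shots, such as the initial level, the local intensity and the XUV waveform. For a weak XUV field with spectrum $X_\lambda$, the final wave function is

$$\psi_\lambda(y)=\int_0^\infty d\Omega\,X_\lambda(\Omega)M_\lambda(y,\Omega).\tag{1}$$

The response $M_\lambda$ contains the IR field and all Coulomb interactions, and we never need to calculate it. Let $\omega$ be the IR frequency and $m$ the integer nearest to $(\Delta-\Omega)/\omega$. If the IR sidebands are resolved, $m$ counts the net IR photons absorbed, and inversion symmetry gives (supplementary section 1)

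$$M_\lambda(-y,\Omega)=(-1)^{m+1}M_\lambda(y,\Omega).\tag{2}$$

This rule does not require the state to have definite parity, since different values of $m$ may contribute to the same event.

Averaging over shots gives a mixed state $\rho$ of unit trace. We need two sets of its matrix elements:

$$P(y)=\langle|\psi_\lambda(y)|^2\rangle,\qquad \Gamma(y)=\langle\psi_\lambda^*(y)\psi_\lambda(-y)\rangle .$$

$P$ is the coincidence distribution. $\Gamma$ is the coherence between events in which both fragments fly in opposite directions. These events never overlap on a detector, but $\Gamma$ can still be measured.

To do so, add a copy of the XUV pulse delayed by $t$, and subtract the rates obtained with each pulse alone. Call the remaining interference signal $I(y,t)$. Then

$$\Gamma(y)=\int_0^\infty d\Omega\,(-1)^{m+1}\int\frac{dt}{2\pi}\,e^{-i\Omega t}I(y,t).\tag{3}$$

The Fourier transform identifies the absorbed XUV frequency, and the fragment energies then give the number of IR photons. Phase-locked XUV pulse pairs have already been applied to H₂ [5,6].

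**Result 1 (certification).** Let $\sigma$ be the matrix with $\sigma(y,y)=P(y)$, $\sigma(-y,y)=\Gamma(y)$ and no other nonzero elements.

(a) Local operations and classical communication (LOCC) convert $\rho$ into $\sigma$.

(b) There is a response obeying Eqs. (1) and (2) that produces the state $\sigma$ and gives the same coincidence rates as the true response for *every* choice of pulses.

Hence, for any measure $E$ that does not increase under LOCC, $E(\sigma)$ is exactly the least entanglement compatible with the data. For the concurrence,

$$\mathcal C_{\min}=\sum_{\mathbf k,\mathbf K}\max\Big\{0,\ |\Gamma(\mathbf k,\mathbf K)|-\sqrt{P(-\mathbf k,\mathbf K)\,P(\mathbf k,-\mathbf K)}\Big\}.\tag{4}$$

The data have a separable explanation if and only if this sum vanishes.

Minimizing entanglement over the states compatible with data is a standard approach [11]. So are random local operations [12] and the bound from the "X part" of a two-qubit state [13]. The new elements are the measurement in Eq. (3) and the proof that it exhausts what momentum detection can establish from Eqs. (1) and (2).

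Group the events into cells $c=\{(\pm\mathbf k,\pm\mathbf K)\}$ of probability $p_c$. In each cell, the signs of $k_z$ and $K_z$ define two qubits with states $R$ and $L$ and parity states $|\pm\rangle=(|R\rangle\pm|L\rangle)/\sqrt2$. The asymmetry $A_c$ is the mean product of the two signs.

Equation (4) resolves cases that the asymmetry cannot. The states $\cos\vartheta|RR\rangle+\sin\vartheta|LL\rangle$ all have $A=1$, and Eq. (4) returns their exact concurrence $|\sin2\vartheta|$. An equal mixture of $(|RR\rangle+|LL\rangle)/\sqrt2$ and $|RL\rangle$ has $A=0$, yet Eq. (4) certifies $\mathcal C=1/2$.

For narrow odd harmonics, as used in [3], the parity in each band is definite and the replica is unnecessary. The least concurrence and the least distillable entanglement are then

$$\mathcal C_{\min}=\sum_c p_c|A_c|,\qquad E_{D,\min}=\sum_c p_c\Big[1-h\Big(\frac{1+A_c}{2}\Big)\Big],\tag{5}$$

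where $h$ is the binary entropy. Existing asymmetry maps can therefore be read quantitatively. For example, $|A|=0.4$ guarantees a concurrence of 0.4 and 0.118 distillable ebits per pair.

We now turn to control. Fix the kinetic energy release (KER), select protons along $\pm z$, and choose the band $\Delta=N\omega$. Let $c_n$ be the amplitude of harmonic $N-n$. We extend the three-path model of [3] to all orders in the IR field, using the soft-photon approximation [14] for the electron and a general periodic amplitude for the ion (supplementary section 3).

The model contains the one-photon electron amplitude $d(\mathbf k)$ and the ion amplitudes $g$ and $b$ of the gerade and ungerade channels. It also contains $x_0=kF_0/\omega^2$, where $F_0$ is the IR field strength. Let $w$ be the fraction of $|d|^2$ within 60° of the polarization axis.

**Result 2 (control).** In this model, suppose that $g$, $b$, $x_0$ and $w$ are nonzero. Take any pure two-qubit state $|\chi\rangle$ and any integer $D\ge1$. There is a comb, polynomial of degree at most $D$ on the even and on the odd harmonics separately, that prepares

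$$\rho_\chi=\frac{1+V_D}{2}|\chi\rangle\langle\chi|+\frac{1-V_D}{2}\,\Pi|\chi\rangle\langle\chi|\Pi,\qquad V_D\ge1-\frac2w\Big(\frac49\Big)^D.\tag{6}$$

Here $\Pi$ is the parity of the photoelectron qubit, and all electron directions within each hemisphere are summed. $V_D$ depends neither on $\chi$ nor on the IR intensity. For a $p$ wave one can take

$$V_1=\frac{\sqrt{15}}4\approx0.968,\qquad V_2=\frac{5\sqrt{23}}{24}\approx0.9991 .$$

States of definite total parity, including all four Bell states, need only odd harmonics.

The comb thus sets all six real parameters of the state, with fidelity at least $(1+V_D)/2$. For $\chi=\alpha|+,-\rangle+\beta|-,+\rangle$, Eq. (6) gives

$$\mathcal C=2V_D|\alpha\beta|,\qquad A=2V_D\,\mathrm{Re}(\alpha^*\beta).$$

When $\beta/\alpha$ is real, Eq. (5) certifies the whole concurrence. The incomplete localization noted in [4] is removed, because the comb gives the even and odd electron waves nearly the same shape in each hemisphere.

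Few harmonics are needed. At the IR intensity of [3], $x_0\approx1$ for 9 eV electrons. For $x_0=1$ and $|b|=|g|$, five odd harmonics give a Bell-state fidelity above 0.999 and $|A|>0.998$ in the model. Independent control of harmonic amplitudes and phases has been demonstrated with a seeded free-electron laser [15].

In conclusion, a replica of the XUV pulse replaces the assumption of definite parity by a measurement, and shaping the pulse extends control from one phase to the full two-qubit state. Result 1 uses only linearity and inversion symmetry, so it should carry over to other centrosymmetric molecules.

## Methods

**Conventions.** Momenta lie on a finite grid that is closed under each inversion and has $k_z,K_z\neq0$. Sums become integrals as the grid is refined. Spins are discarded, so the entanglement of the electronic singlet is not counted. The replica is a copy of the XUV pulse in each shot, and the rates are corrected for detector efficiency.

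**Resolution.** Merging cells discards information, which is an LOCC operation. Equations (4) and (5), evaluated with binned data, therefore remain lower bounds. The error in $\Delta$ must be small enough to leave $m$ unchanged. Restricting the sums to selected cells, and renormalizing, bounds the entanglement of the selected pairs.

**Scope.** Result 1 is not a Bell test, since it trusts Eqs. (1) and (2). Further knowledge, such as purity or rotational symmetry, may allow stronger conclusions.

Result 2 is exact within its model, and its numbers are not three-digit predictions for real H₂. It applies to one band and one KER. The five-harmonic comb also has a cost in rate: the selected band receives a share of order $10^{-3}$ of the events at that KER.

# Supplementary material

## 1 Selection rule

Expand the final amplitude in the dipole interaction, with one XUV photon and $j$ IR interactions. Each dipole operator is odd under inversion. Inversion maps the outgoing state $y$ to $-y$, and an initial level of rotational quantum number $J$ has parity $(-1)^J$. The term therefore has parity $(-1)^{J+j+1}$.

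Odd $J$ belongs to ortho-hydrogen. The nuclear spin is conserved and resides in the ion. We can thus multiply the ortho amplitudes by $\operatorname{sign}K_z$ through a local unitary, before discarding the spins. This changes no rate and removes the factor $(-1)^J$. The ion's parity is then the gerade or ungerade label of its electron.

Let the IR spectrum lie within $B$ of $\pm\omega$, and let $\epsilon_J$ be the initial rotational energy. Energy conservation in the term gives

$$\Delta-\Omega=m'\omega+\nu,\qquad m'\equiv j\ (\mathrm{mod}\ 2),\qquad|\nu|\le jB+\epsilon_J .$$

If $jB+\epsilon_J<\omega/2$, then $m'=m$ and Eq. (2) follows. Take $\omega=1.2$ eV, $J\le1$ and $B=80$ meV, which is ample for 50 fs pulses. The rule then holds through seventh order in the IR field. Section 2.4 bounds the effect of any remainder.

Suppose also that the XUV spectrum lies within $B_X$ of the odd harmonics $q\omega$, with $B_X+jB+\epsilon_J<\omega/2$. Then the integer $N$ nearest to $\Delta/\omega$ is $q+m$, so in every shot

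$$\psi_\lambda(-y)=(-1)^N\psi_\lambda(y).\tag{S1}$$

## 2 Certification

### 2.1 Measurement of the coherence

The replica has spectrum $X_\lambda(\Omega)e^{i\Omega t}$. By Eq. (1),

$$I(y,t)=\int_0^\infty d\Omega\,S(y,\Omega)e^{i\Omega t}+\text{c.c.},\qquad S(y,\Omega)=\langle\psi_\lambda^*(y)X_\lambda(\Omega)M_\lambda(y,\Omega)\rangle .$$

The conjugate term contains only negative frequencies. The inner integral in Eq. (3) therefore equals $S(y,\Omega)$. Since $m$ does not depend on $\lambda$, Eq. (2) gives

$$\int_0^\infty d\Omega\,(-1)^{m+1}S(y,\Omega)=\Big\langle\psi_\lambda^*(y)\int_0^\infty d\Omega\,X_\lambda(\Omega)M_\lambda(-y,\Omega)\Big\rangle=\Gamma(y).$$

### 2.2 The least entangled state

For (a), the electron's side measures the pair $\{\mathbf k,-\mathbf k\}$ and the ion's side measures $\{\mathbf K,-\mathbf K\}$, neither resolving the sign. This removes all coherence between cells. Then, with probability 1/2, they jointly apply $\operatorname{sign}k_z\otimes\operatorname{sign}K_z$. This removes the coherence between $\{RR,LL\}$ and $\{RL,LR\}$. Only the elements with $y'=\pm y$ survive, and they are unchanged. The result is $\sigma$.

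For (b), add to $\lambda$ an independent, unbiased random sign $\xi(y)=\xi(-y)$ for each pair $\{y,-y\}$. Replace $M_\lambda$ by $\xi M_\lambda$. Equations (1) and (2) still hold, and $|\psi_\lambda(y)|^2$ is unchanged for all fields. The density matrix is multiplied elementwise by $\langle\xi(y)\xi(y')\rangle$, which is one for $y'=\pm y$ and zero otherwise. The state is therefore $\sigma$.

By section 2.1, all responses compatible with the data give the same $\sigma$. Part (a) shows that each of their states has $E\ge E(\sigma)$, and part (b) attains equality.

### 2.3 Closed forms

The concurrence is the convex roof of $\sqrt{2(1-\operatorname{Tr}\rho_e^2)}$, where $\rho_e$ is the reduced electron state. It is convex, vanishes exactly on separable states, and does not increase on average under LOCC [16].

Write $\sigma=\sum_cp_c\sigma_c$. Convexity gives $\mathcal C(\sigma)\le\sum_cp_c\mathcal C(\sigma_c)$. The cell can be identified by LOCC without disturbing $\sigma_c$, which gives the reverse inequality.

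Each $\sigma_c$ is a two-qubit X state, whose concurrence is known [17]:

$$p_c\,\mathcal C(\sigma_c)=2\max\big\{0,\ |\Gamma_{RR}|-\sqrt{P_{RL}P_{LR}},\ |\Gamma_{RL}|-\sqrt{P_{RR}P_{LL}}\big\}.$$

Positivity implies $|\Gamma_{RR}|^2\le P_{RR}P_{LL}$ and $|\Gamma_{RL}|^2\le P_{RL}P_{LR}$, so at most one of the two differences is positive. Each difference occurs twice in the sum over the four events of the cell. This proves Eq. (4).

Under Eq. (S1), $P(-y)=P(y)$ and $\Gamma=(-1)^NP$. Then $\sigma_c$ is a mixture of two Bell states with weights $(1\pm A_c)/2$, and its concurrence is $|A_c|$.

Hashing distills $1-h((1+A_c)/2)$ ebits per copy from such a mixture [12], and it can be applied to each cell separately. The same number is the relative entropy between $\sigma_c$ and its diagonal part, which is separable. Distillable entanglement is at most the relative entropy to any separable state [18]. Applying this to $\sigma$ and its diagonal part gives the matching upper bound. This proves Eq. (5).

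### 2.4 Violations of the selection rule

Any response splits uniquely as $M^0+M^1$, where $M^0$ obeys Eq. (2) and $M^1$ obeys it with the opposite sign. Let $\psi^1_\lambda$ be the wave function generated by $M^1_\lambda$, and set $\varepsilon=\sum_y\langle|\psi^1_\lambda(y)|^2\rangle$.

Equation (3) now returns $\Gamma(y)-2\langle\psi_\lambda^*(y)\psi^1_\lambda(-y)\rangle$. By the Cauchy–Schwarz inequality, the absolute errors sum to at most $2\sqrt\varepsilon$. Part (a) does not use Eq. (2). The true concurrence is therefore at least the measured value of Eq. (4) minus $2\sqrt\varepsilon$.

## 3 Control

### 3.1 Model

Let $s=\operatorname{sign}K_z$, $u=k_z/k$ and $x=x_0u$. An electron released at IR phase $\theta$ acquires the Volkov factor $e^{-ix\sin\theta}$. Its amplitude $d(\mathbf k)$ is odd in $\mathbf k$ and is taken to be independent of energy across the comb.

An ion created at that phase reaches the chosen KER and direction with a smooth periodic amplitude $\Lambda_s(\theta)$. Inversion symmetry requires $\Lambda_{-s}(\theta)=\Lambda_s(\theta+\pi)$. The two fragments evolve independently after ionization. Summing over release times gives

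$$\psi(\mathbf k,s)=d(\mathbf k)Q_s(x),\qquad Q_s=\sum_nc_na_n^s,\qquad a_n^s(x)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{in\theta}\Lambda_s(\theta)e^{-ix\sin\theta}.$$

We define $g$ and $b$ by $\Lambda_s(0)=g+sb$, so that $\Lambda_s(\pi)=g-sb$.

For direct dissociation plus one-photon bond softening, $\Lambda_s=g+sbe^{-i\theta}$ and

$$a_n^s=gJ_n(x)+sbJ_{n-1}(x).\tag{S2}$$

The three odd-band paths of [3] are the terms $c_0gJ_0$, $c_2sbJ_1$ and $c_0sbJ_{-1}$.

### 3.2 Polynomial combs

Take $c_n=p(n)+(-1)^n\tilde p(n)$, with polynomials $p,\tilde p$ of degree at most $D$. We show that $(p,\tilde p)\mapsto(Q_+,Q_-)$ is a bijection onto the pairs of polynomials in $x$ of degree at most $D$.

Start from the Fourier series

$$\sum_na_n^se^{-in\theta}=\Lambda_s(\theta)e^{-ix\sin\theta}.$$

Smoothness makes $a_n^s$ decay faster than any power of $n$, uniformly for $|x|\le x_0$. We may therefore differentiate term by term, and truncated combs converge to the full result.

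Apply $(i\partial_\theta)^j$ and set $\theta=0$ or $\pi$. The exponential equals one at both points, so the sums are polynomials in $x$:

$$\sum_nn^ja_n^s=(g+sb)x^j+\dots,\qquad\sum_n(-1)^nn^ja_n^s=(g-sb)(-x)^j+\dots$$

The dots denote lower powers. The map is thus block triangular in the degree. Its $j$th diagonal block has determinant

$$(-1)^j\big[(g+b)^2-(g-b)^2\big]=4(-1)^jgb\ne0,$$

which proves bijectivity.

Shifting $\theta$ by $\pi$ gives $a_n^{-s}(-x)=(-1)^na_n^s(x)$. Since $d$ is odd, even $n$ generate odd total parity and odd $n$ generate even total parity. By injectivity, a target of definite parity uses only one of these two sets. That set consists of odd harmonics if we choose $N$ odd in the first case and even in the second.

### 3.3 Fidelity

Write $\mathbf k=r\boldsymbol\kappa$, with $r=\pm1$ and $\boldsymbol\kappa$ in the upper hemisphere. Choose a real even polynomial $e(u)$ and a real odd polynomial $o(u)$, both of degree at most $D$. Normalize them on the upper hemisphere with weight $|d|^2$, and let $V_D$ be their overlap.

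Decompose the target as $\chi(r,s)=\chi_0(s)+r\chi_1(s)$. By section 3.2, some comb produces $Q_s(x_0u)=\chi_1(s)e(u)+\chi_0(s)o(u)$. Then

$$\psi(r\boldsymbol\kappa,s)=d(\boldsymbol\kappa)\big[r\chi_1(s)\,e(\kappa_z/k)+\chi_0(s)\,o(\kappa_z/k)\big].$$

The two terms have opposite electron parity. Tracing over $\boldsymbol\kappa$ keeps their populations and multiplies their coherence by $V_D$. This is the state in Eq. (6).

To bound $V_D$, take $e$ and $o$ proportional to the even and odd parts of $(1+u)^D$. Let $W_\pm$ be the weighted mean of $(1\pm u)^{2D}$ over the upper hemisphere. Before normalization, the overlap is $(W_+-W_-)/4$, and the squared norms sum to $(W_++W_-)/2$. Hence

$$V_D\ge\frac{W_+-W_-}{W_++W_-}\ge1-\frac{2W_-}{W_+}.$$

Since $W_-\le1$ and $W_+\ge w(3/2)^{2D}$, the bound in Eq. (6) follows.

For $d\propto u$, the weight is $u^2$ on $[0,1]$. Take $o\propto u$. The choice $e\propto1$ gives $V_1=\sqrt{15}/4$. The choice $e\propto3+7u^2$ gives

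$$V_2=\frac{23/12}{\sqrt{(92/5)(1/5)}}=\frac{5\sqrt{23}}{24}.$$

### 3.4 An explicit comb

Use Eq. (S2) with $d\propto u$. Set $c_n=\gamma_0+\gamma_1n+\gamma_2n^2$ for even $n$, and $c_n=0$ for odd $n$. The sums of $J_n$, $nJ_n$ and $n^2J_n$ are $1,0,x^2$ over even $n$ and $0,x,0$ over odd $n$. Therefore

$$Q_s=g(\gamma_0+\gamma_2x^2)+sb(\gamma_1+2\gamma_2)x .$$

The state $\alpha|+,-\rangle+\beta|-,+\rangle$, with the ion's parity written first, is obtained with visibility $V_2$ from

$$\gamma_0=\frac{3\alpha}{\sqrt{92}\,g},\qquad\gamma_2=\frac{7\alpha}{\sqrt{92}\,gx_0^2},\qquad\gamma_1=\frac{\beta}{bx_0}-2\gamma_2 .$$

For the five-harmonic example, take $x_0=1$ and scale so that $|g|=|b|=|\alpha|=|\beta|=1$. Then

$$|c_n|\le0.32+2.46|n|+0.73n^2 .$$

Using $|J_n(u)|\le|u/2|^{|n|}/|n|!$, the terms with $|n|\ge6$ change $Q_s$ by at most $0.013|u|^5$.

The full wave function has squared norm $\sum_s\int_{-1}^1u^2|Q_s|^2du=8/5$. The omitted part has squared norm at most $4(0.013)^2/13$. Keeping only $n=0,\pm2,\pm4$ therefore gives a relative norm error below 0.006.

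Before truncation, the component orthogonal to the target has relative norm $\sqrt{(1-V_2)/2}<0.021$. After truncation, the fidelity $F$ satisfies

$$1-F\le\Big(\frac{0.021+0.006}{1-0.006}\Big)^2<10^{-3}.$$

For $\beta=\pm\alpha$, the target is an eigenstate of $rs$, so $|A|\ge2F-1>0.998$.
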